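# Localisation of any number of particles in 1D biased random random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a one-dimensional random force field with a small bias, independent particles have a finite probability of being found together at arbitrarily long times. Compte and Bouchaud computed this probability for two particles in the directed trap model. They asked for its value $y_q$ for $q$ particles, and whether it obeys the relations of replica symmetry breaking. We obtain all the $y_q$, and all joint moments of the site weights, exactly throughout the phase $0<\mu<1$. The replica statistics fails for every $\mu$, because $y_q\sim\Gamma(1+\mu)(q\ln q)^{-\mu}$ at large $q$. The relation $y_3=y_2(1+y_2)/2$, which simulations had supported, holds only at finitely many values of $\mu$. We also prove that $y_q$ is the probability that $q$ particles are at finite distance in the random force field itself, and we find the limiting distribution of their relative positions.

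## 1. Introduction

Quenched disorder slows a one-dimensional random walk, and it also keeps independent walkers together. Without bias the displacement is of order $\ln^2t$ [1], yet two particles in the same sample are at a distance of order one [2]. With a small bias the displacement is of order $t^\mu$, $0<\mu<1$ [3], and the motion resembles a directed walk among traps with broadly distributed lifetimes [4]. Localisation in this phase is measured by the participation ratios
$$Y_q(t)=\sum_nP_n(t)^q,$$
where $P_n(t)$ is the probability of being at site $n$ in a given sample.

For the directed model, Compte and Bouchaud [5] computed the limit $y_2(\mu)$ of the disorder average $\overline{Y_2}(t)$. It differs from the value $1-\mu$ of the Random Energy Model (REM) [6]. Their simulations nevertheless followed the replica relation $y_3=y_2(1+y_2)/2$. They left open the calculation of the other $y_q$ and the comparison with the replica prediction.

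The closest later work is that of Monthus [7]. By real-space renormalisation she expanded $y_q$ to order $\mu^2$. She also argued that in the random force field the participation ratios are products of a trap factor and a single-valley factor. On the rigorous side, Enriquez, Sabot and Zindy [8] proved that the particle sits near the bottom of a deep valley, and that the valleys are occupied as in a directed model. Limit laws for the sample-dependent distribution of hitting times were found in [9, 10], and any number of walkers is known to meet infinitely often [11]. To our knowledge, no $y_q$ with $q>2$ has been computed at fixed $\mu$.

Here we compute all the $y_q$ and show that the replica prediction fails. We then prove a product formula for the random force field, with an explicit valley factor.

## 2. Models and results

Throughout, $0<\mu<1$. Thermal averages and probabilities are written $\langle\cdot\rangle$ and $\Pr$. Those over the disorder are written with an overbar and $\mathbb P$. The letter $C$ denotes constants whose value may change.

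The directed model is
$$\frac{dP_n}{dt}=-W_nP_n+W_{n-1}P_{n-1},\qquad P_n(0)=\delta_{n,0},$$
with independent, identically distributed rates such that $\mathbb P(1/W_n>u)\sim\text{const}\times u^{-\mu}$. This includes the gamma distribution used in [5]. Put
$$\nu(d\tau)=c\,\tau^{-1-\mu}d\tau,\quad c=\frac{\sin\pi\mu}{\pi},\qquad\text{so that}\quad\int_0^\infty\frac{\tau\,\nu(d\tau)}{1+\lambda\tau}=\lambda^{\mu-1}.\tag{1}$$

If $\tau_i$ are the points of a Poisson process of intensity $\nu$, then $V_i=\tau_i/\sum_j\tau_j$ are the Boltzmann weights of the REM. They have the Poisson–Dirichlet law $PD(\mu,0)$ [12]. Let $f_V$ be the density, at fixed $V$, of $\sum_iV_ie_i$, where the $e_i$ are independent unit exponential variables. We also need the divided differences, with principal powers,
$$D_n(\alpha)=\sum_{a=1}^n\frac{\lambda_a^{\alpha}}{\prod_{b\le n,\,b\ne a}(\lambda_a-\lambda_b)} .$$
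For an integer $q\ge2$, the symbol $\int[d\lambda]$ stands for $(2\pi)^{1-q}\int_{\mathbb R^{q-1}}du_1\cdots du_{q-1}$, where $\lambda_a=1/q+\mathrm iu_a$ and $u_1+\dots+u_q=0$.

**Theorem 1.** *In the directed model the ranked probabilities $P_n(t)$ converge in law to random weights $w_i$ of sum one. For every real $q>1$,*
$$y_q(\mu):=\lim_{t\to\infty}\overline{Y_q}(t)=\mu\;\overline{\Big(\sum_iV_i^q\Big)\int_0^\infty f_V(s)^q\,\frac{ds}{s}} .\tag{2}$$
*For every integer $q\ge2$,*
$$\boxed{\;y_q(\mu)=(-1)^{q-1}\int[d\lambda]\;\frac{D_q(\mu-1)}{D_q(\mu+q-1)}\;}\tag{3}$$
*More generally, let $q_1,\dots,q_k$ be positive integers of sum $q\ge2$. Put $n_j=q_j+\dots+q_k$ and $n_{k+1}=0$. Then*
$$y_{q_1,\dots,q_k}:=\lim_{t\to\infty}\overline{\sum_{m_1<\dots<m_k}\prod_jP_{m_j}(t)^{q_j}}=(-1)^{q-k}\int[d\lambda]\prod_{j=1}^k\frac{D_{n_j}(\mu+n_{j+1}-1)}{D_{n_j}(\mu+n_j-1)} .\tag{4}$$
*The integrals converge absolutely and are real analytic in $\mu$.*

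Every joint moment of $Y_2,Y_3,\dots$ tends to a finite sum of the numbers (4). These numbers therefore also determine the sample-to-sample fluctuations. For $q=2$, the substitution $u_1=\frac12\tan\phi$ in (3) recovers the result of [5], in a form equivalent to that of [7]:
$$y_2=\frac2\pi\int_0^{\pi/2}\frac{\sin(1-\mu)\phi}{\sin(1+\mu)\phi}\,d\phi .$$

Replica symmetry breaking gives $PD(m,0)$ weights for some $m$. For the larger family $PD(m,\theta)$ one has [12]
$$y_q=\frac{\Gamma(q-m)\,\Gamma(1+\theta)}{\Gamma(1-m)\,\Gamma(q+\theta)},$$
which is asymptotic to a pure power of $q$.

**Theorem 2.**

*(a) For each $\mu$, as $\delta\to0$ and as $q\to\infty$ respectively,*
$$\mathbb P\big(\max_iw_i>1-\delta\big)\sim\Big(\frac{\delta}{\ln(1/\delta)}\Big)^{\mu},\qquad y_q\sim\frac{\Gamma(1+\mu)}{(q\ln q)^{\mu}} .\tag{5}$$
*Hence the weights are not Poisson–Dirichlet, for any $\mu$ and any parameters $(m,\theta)$.*

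*(b) For each real $q>1$, as $\mu\to1$,*
$$y_q\sim\frac{1-\mu}{q}\,\ln\frac1{1-\mu}.\tag{6}$$

*(c) The defect $\Delta=y_3-y_2(1+y_2)/2$ satisfies*
$$\Delta\sim-(0.240\ldots)\,\mu^2\quad(\mu\to0),\qquad\Delta\sim\frac{1-\mu}{12}\ln\frac1{1-\mu}\quad(\mu\to1).$$
*It changes sign and has only finitely many zeros in $(0,1)$.*

The second model is the random force field on $\mathbb Z$. The particle starts at $0$. It jumps from $n$ to $n+1$ at rate $\omega_n$ and to $n-1$ at rate $1-\omega_n$, where the $\omega_n\in(0,1)$ are independent and identically distributed. With $\rho_n=(1-\omega_n)/\omega_n$, we make the standard assumptions of [3]:
$$\overline{\rho^\mu}=1,\qquad\overline{\rho^\mu\ln^+\rho}<\infty,\qquad\ln\rho\ \text{is non-lattice}.\tag{7}$$

Define Boltzmann weights by $\pi_0=1$ and $\pi_k\omega_k=\pi_{k+1}(1-\omega_{k+1})$, and put $Z=\sum_{k\in\mathbb Z}\pi_k$. Let $Q$ be the law under which the $\omega_k$ are independent and have:

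- the original distribution for $k<0$;
- that distribution reweighted by $\omega^{-\mu}/\overline{\omega^{-\mu}}$ for $k=0$;
- that distribution reweighted by $\rho^\mu$ for $k>0$.

Here $\overline{\omega^{-\mu}}=\overline{(1+\rho)^\mu}\le2$. Since $\overline{\ln\rho}<0<\overline{\rho^\mu\ln\rho}$, the law $Q$ describes an infinitely deep valley, and $1\le Z<\infty$ almost surely under $Q$.

**Theorem 3.** *Under (7), for every real $q>1$,*
$$\lim_{t\to\infty}\overline{Y_q}(t)=z_q\,y_q(\mu),\qquad z_q=\frac{E_Q[Z^{\mu-q}]}{E_Q[Z^{\mu-1}]} .\tag{8}$$
*For every integer $q\ge2$ and all $k_2,\dots,k_q\in\mathbb Z$,*
$$\lim_{t\to\infty}\overline{\sum_nP_nP_{n+k_2}\cdots P_{n+k_q}}=y_q(\mu)\,\frac{E_Q[Z^{\mu-q}\pi_{k_2}\cdots\pi_{k_q}]}{E_Q[Z^{\mu-1}]} .\tag{9}$$

The right-hand side of (9), summed over $k_2,\dots,k_q$, equals $y_q(\mu)$. Thus (3) is the limiting probability that $q$ particles are at finite distance from one another, for every distribution of forces satisfying (7).

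## 3. Analytic derivation of $y_q(\mu)$

### The continuum limit

Take a Poisson process of traps $(x_i,\tau_i)$ on $(0,\infty)^2$ with intensity $dx\,\nu(d\tau)$. The time needed to reach $x$ is $S_x=\sum_{x_i<x}\tau_ie_i$, the $e_i$ being thermal variables. By (1), $\overline{\langle e^{-\lambda S_x}\rangle}=e^{-x\lambda^\mu}$. A trap of depth $\tau$ at $x$ is occupied at time $s$ with probability
$$w(x,\tau,s)=\big\langle e^{-(s-S_x)/\tau}\,\mathbf 1_{S_x<s}\big\rangle .$$
Write $w_i(s)=w(x_i,\tau_i,s)$ and $w_i=w_i(1)$. The Laplace transform in $s$ is
$$\hat w_i(\lambda)=\frac{\tau_i}{1+\lambda\tau_i}\prod_{x_j<x_i}\frac1{1+\lambda\tau_j}.\tag{10}$$

The intensity is invariant under $(x,\tau)\to(h^\mu x,h\tau)$. The law of the weights, together with their spatial order, is therefore independent of $s$.

We repeatedly use Mecke's formula: the mean of a sum over Poisson points is the integral, against the intensity, of the mean obtained by adding one point. It shows that $\overline{\sum_iw_i(s)}$ has Laplace transform $\lambda^{\mu-1}\int_0^\infty e^{-x\lambda^\mu}dx=1/\lambda$. Since $\sum_iw_i\le1$, it follows that $\sum_iw_i=1$ almost surely.

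We now pass to the limit on the lattice, by a coupling of the kind used for the symmetric trap model in [13]. Choose $\xi_t\propto t^\mu$ such that $\xi_t\,\mathbb P(1/W>ut)\to\nu(u,\infty)$. The stable functional limit theorem [14] gives
$$t^{-1}\sum_{n\le x\xi_t}W_n^{-1}\ \longrightarrow\ \sum_{x_i\le x}\tau_i$$
in law, in the Skorokhod $J_1$ topology. Along any sequence of times we may realise this convergence almost surely.

Each trap $i$ then corresponds to a site whose rescaled position and depth tend to $(x_i,\tau_i)$. The total rescaled depth to the left of this site also converges. So the depths on its left, apart from a large fixed number of the deepest, have arbitrarily small sum. The rescaled arrival time at the site therefore converges in thermal law to $S_{x_i}$, which has no atoms. Hence the occupation probability of the site tends to $w_i$.

Since $\sum_iw_i=1$, finitely many of these sites carry all but an arbitrarily small mass. The ranked weights and all the sums in Theorem 1 thus converge to their continuum versions. The sums are bounded by one, so their averages converge too.

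### Real $q$

By scaling, $w(x,\tau,1)$ has the law of $w(1,\tau x^{-1/\mu},x^{-1/\mu})$. For any $\varphi\ge0$, Mecke's formula and the substitution $s=x^{-1/\mu}$ give
$$\overline{\sum_i\varphi(w_i)}=\int dx\!\int\!\nu(d\tau)\,\overline{\varphi(w(x,\tau,1))}=\mu\int\!\nu(d\tau)\!\int_0^\infty\!\frac{ds}s\,\overline{\varphi(w(1,\tau,s))}.\tag{11}$$
Now $w(1,\tau,s)/\tau$ is the thermal density of $S_1+\tau e$, that is, of $S_1$ with one trap added. Let $f$ be the thermal density of $S_1$. Reading Mecke's formula backwards, we get
$$y_q=\mu\,\overline{\sum_{x_i<1}\tau_i^q\int_0^\infty f(s)^q\,\frac{ds}s}.$$
The quantity under the bar is unchanged when all depths are divided by their sum. This proves (2).

### Integer $q$

Since the average does not depend on $s$, we may integrate it against $e^{-s}ds$. For any assignment $a\mapsto i(a)$ of $q$ particles to traps, the convolution theorem gives
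$$\int_0^\infty e^{-s}\prod_{a=1}^qw_{i(a)}(s)\,ds=\int[d\lambda]\prod_{a=1}^q\hat w_{i(a)}(\lambda_a).\tag{12}$$
Here $|\hat w_i(\lambda)|\le1/|\lambda|$. Also $\int[d\lambda]\prod_a|\lambda_a|^{-1}<\infty$ by Young's inequality, because each factor lies in $L^{q/(q-1)}$.

Take $k$ traps ordered from left to right, and put the particles $n_{j+1}<a\le n_j$ in the $j$th. The stretch just before this trap is crossed by the particles $a\le n_j$. If it has length $x$, its factor in the product of the transforms (10) has average $e^{-x\Phi_{n_j}}$, where
$$\Phi_n=\int\nu(d\tau)\Big[1-\prod_{a\le n}\frac1{1+\lambda_a\tau}\Big]=D_n(\mu+n-1).$$
The trap itself contributes
$$N_j=\int\nu(d\tau)\,\frac{\tau^{q_j}}{\prod_{a\le n_j}(1+\lambda_a\tau)}=(-1)^{q_j-1}D_{n_j}(\mu+n_{j+1}-1).$$
Both evaluations follow from partial fractions and (1). Summing over the $k$ traps by Mecke's formula, and integrating over the lengths of the stretches, gives $\prod_jN_j/\Phi_{n_j}$. This is the integrand of (4), and (3) is the case $k=1$.

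To justify exchanging sums and integrals, repeat the computation with every factor $(1+\lambda_a\tau)^{-1}$ replaced by its modulus. Call the results $\Phi_n^*$ and $N_j^*$, and put $\Lambda_n=\max_{a\le n}|\lambda_a|$. For $\operatorname{Re}\lambda>0$ we have $|1+\lambda\tau|^2\ge1+|\lambda|^2\tau^2$. Therefore
$$|\Phi_n|\ge\Phi_n^*\ge\tfrac14\,\nu(1/\Lambda_n,\infty)=\frac{c\,\Lambda_n^\mu}{4\mu},\tag{13}$$
$$N_j^*\prod_{n_{j+1}<a\le n_j}|\lambda_a|\le\int\nu(d\tau)\min(1,\Lambda_{n_j}\tau)=\frac{c\,\Lambda_{n_j}^\mu}{\mu(1-\mu)} .$$
So $\prod_jN_j^*/\Phi^*_{n_j}\le C\prod_a|\lambda_a|^{-1}$, and Fubini's theorem applies.

For analyticity, rescale $\tau$ by $\Lambda_n$ in $\Phi_n$. The bracket is then bounded in modulus by $\min(2,n\tau)$. Hence $\Lambda_n^{-\mu}\Phi_n$ has a $\mu$-derivative bounded uniformly in $\lambda$, locally in the strip $0<\operatorname{Re}\mu<1$. Both bounds above thus persist, up to constants and with $\Lambda^{\operatorname{Re}\mu}$, in a complex neighbourhood of any real $\mu$. The integral is analytic there, and Theorem 1 is proved.

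## 4. Comparison with the replica prediction

In this section $S=S_1$ and $w=w(1,\tau,s)$. We write $T=\langle S\rangle$ for the sum of the depths in $(0,1)$ and $M$ for the largest of them. We use three elementary facts:

- $(c/\mu)M^{-\mu}$ is a unit exponential variable;
- the conditional mean of $T$ given $M$ is $M+cM^{1-\mu}/(1-\mu)$;
- $f\le1/M$, because $S$ contains an exponential summand of mean $M$.

### Large $q$

For $\delta\le1/4$, at most one weight exceeds $1-\delta$. Put $L=\ln(1/\delta)$, $s=Lv$ and $\tau=L\theta/\delta$ in (11):
$$\Big(\frac L\delta\Big)^{\mu}\,\mathbb P\big(\max_iw_i>1-\delta\big)=\mu\;\overline{\int\frac{dv}v\int\nu(d\theta)\,\mathbf 1_{1-w<\delta}},\tag{14}$$
where
$$1-w=\Pr(S\ge Lv)+\big\langle\big(1-e^{-\delta(v-S/L)/\theta}\big)\mathbf 1_{S<Lv}\big\rangle .$$

The first term is at least $e^{-Lv/M}=\delta^{v/M}$, so the indicator vanishes for $v\le M$. For $v>M$ this term is $o(\delta)$, because $\langle e^{S/M'}\rangle=\prod_{x_i<1}(1-\tau_i/M')^{-1}$ is finite for $M<M'<v$. The second term is asymptotic to $\delta v/\theta$. The indicator thus tends almost everywhere to $\mathbf 1_{M<v<\theta}$.

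To dominate it, suppose that $1-w<\delta$ and put $d=sM/(16T)$. We claim that $\Pr(S>s-d)\le1/2$.

- If $s\ge4T$, this follows from Markov's inequality, since $d\le s/2$.
- If $s<4T$, then $d<M/4$, and the probability is at most $\delta+d/M\le1/2$.

Consequently $\frac12(1-e^{-d/\tau})\le1-w<\delta$. This implies $d/\tau\le4\delta$, that is, $\theta\ge vM/(64T)$. The region $\{v>M,\ \theta\ge vM/(64T)\}$ has measure $(c/\mu)(64T/M^2)^\mu$ in (14). Its average is finite, because $(T/M)^\mu\le T/M$.

By dominated convergence, (14) tends to
$$\mu\,\overline{\int_M^\infty\frac{dv}v\,\frac c\mu v^{-\mu}}=\frac c\mu\,\overline{M^{-\mu}}=1 .$$
This is the first part of (5). Weights not exceeding $1/2$ contribute at most $2^{1-q}$ to $y_q$. The second part then follows from Karamata's Abelian theorem, applied to the Laplace transform of $-\ln\max_iw_i$.

### The limit $\mu\to1$

Let $\epsilon=1-\mu$. By (11),
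$$y_q=\mu\int\nu(d\tau)\,U(\tau),\qquad U(\tau)=\overline{\int_0^\infty w^q\,\frac{ds}s}.$$
Uniformly on $\epsilon\le\tau\le1$ we have $\nu(d\tau)\sim\epsilon\,\tau^{-2}d\tau$. Moreover $\overline{\langle S^{-k}\rangle}=\Gamma(1+k/\mu)/k!\to1$, and the positive moments of $\epsilon/M$ stay bounded.

Jensen's inequality gives $w^q\le\langle e^{-q(s-S)/\tau}\mathbf 1_{S<s}\rangle$. An integration by parts and the concavity of the logarithm then give
$$U(\tau)\le\overline{\Big\langle\int_0^\infty\frac{e^{-qu/\tau}\,du}{S+u}\Big\rangle}\le\ln\Big(1+\frac\tau q\,\Gamma(1+1/\mu)\Big).$$
So the range $\epsilon\le\tau\le1$ contributes at most $(1+o(1))(\epsilon/q)\ln(1/\epsilon)$, and the range $\tau>1$ contributes $O(\epsilon)$.

For $\tau<\epsilon$ we use $w\le\tau/M$ and $\int w\,ds/s\le\tau\langle1/S\rangle$. By the Cauchy–Schwarz inequality, $U(\tau)\le C\tau^q\epsilon^{1-q}$. This range also contributes $O(\epsilon)$, which proves the upper bound in (6).

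For the lower bound, fix a large $K$ and let $\epsilon$ be small. The thermal variance of $S$ is $\sigma^2=\sum_{x_i<1}\tau_i^2$. We have $\mathbb P(M>K\epsilon)\le C/K$ and $\int_0^{K\epsilon}\tau^2\nu(d\tau)\le CK\epsilon^2$, whence $\mathbb P(\sigma>K\epsilon)\le C/K$. In particular $S-T\to0$ in probability. Since $e^{-\lambda^\mu}\to e^{-\lambda}$, we have $S\to1$, and hence $T\to1$, in probability.

When $\sigma\le K\epsilon$, Chebyshev's inequality gives $\Pr(|S-T|\le K^2\epsilon)\ge1-K^{-2}$. Take $K^3\epsilon\le\tau\le1/K$ and $s=T+K^2\epsilon+u$ with $u>0$. Then $w\ge(1-K^{-2})e^{-2/K}e^{-u/\tau}$, and Jensen's inequality gives
$$\int_0^\infty w^q\,\frac{ds}s\ge(1-K^{-2})^qe^{-2q/K}\,\frac{\tau/q}{T+K^2\epsilon+1/K}.$$
Average, and integrate over this range of $\tau$. Letting $\epsilon\to0$ and then $K\to\infty$ proves (6). It also gives the behaviour of $\Delta$ near $\mu=1$, with coefficient $\frac13-\frac14=\frac1{12}$.

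### The limit $\mu\to0$

From $\sum_iw_i=1$ we get $1-y_2=2y_{1,1}$ and $1-3y_2+2y_3=6y_{1,1,1}$. Therefore
$$\Delta=3y_{1,1,1}-2y_{1,1}^2 .$$
In formula (4) for these two quantities, the last factor is $1/\lambda_1$. In the other factors,
$$\Phi_{n_j}\to1,\qquad N_j/\mu\to\int_0^\infty d\tau\prod_{a\le n_j}(1+\lambda_a\tau)^{-1}.$$

For $\mu\le1/8$, (13) bounds $|\Phi_{n_j}|$ below by a positive constant. The inequalities $|1+\lambda_{n_j}\tau|\ge|\lambda_{n_j}\tau|^{3/4}$ and $|1+\lambda_1\tau|\ge1+\tau/3$ give $N_j^*\le C\mu|\lambda_{n_j}|^{-3/4}$. As $|\lambda|^{-3/4}$ lies in $L^{3/2}\cap L^2$, Young's inequality allows us to take the limit under the integral.

We then read (12) backwards, for a chain of one or two traps followed by an absorbing site. The depths are integrated against $d\tau/\tau$, so scale invariance removes the integral over $s$. Writing the rates as $v$ and $\zeta v$, we find
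$$\frac{y_{1,1}}\mu\to\int_0^\infty\frac{dv}v\,e^{-v}(1-e^{-v})=\ln2,\qquad\frac{y_{1,1,1}}{\mu^2}\to I=\iint\frac{dv}v\frac{d\zeta}\zeta\,p_1p_2(1-p_1-p_2),$$
where $p_1=e^{-v}$ and $p_2=(e^{-v}-e^{-\zeta v})/(\zeta-1)$. These few-trap terms agree with the expansion of [7].

The integral over $v$ is of Frullani type. It gives
$$I=\int_0^\infty\frac{d\zeta}\zeta\Big[\frac{A}{\zeta-1}-\frac{B}{(\zeta-1)^2}\Big]=\int_0^\infty\frac{(A+B)\,d\zeta}{\zeta(\zeta-1)}-\int_0^\infty\frac{B\,d\zeta}{(\zeta-1)^2},$$
$$A=\ln\frac{3(\zeta+1)}{2(\zeta+2)},\qquad B=\ln\frac{(\zeta+2)^2}{3(2\zeta+1)} .$$
Integration by parts shows that the last integral is $\ln3-\frac23\ln2$. The preceding one is $J(1)+J(\frac12)-J(2)$, where differentiation in $a$ gives
$$J(a):=\mathrm{PV}\!\int_0^\infty\frac{\ln(1+a\zeta)}{\zeta(\zeta-1)}\,d\zeta=-\int_0^a\frac{\ln s}{1+s}\,ds .$$
Hence
$$I=\frac{\pi^2}{12}-\ln3+\frac23\ln2+\int_0^{\ln2}u\tanh\frac u2\,du=0.2401\ldots$$
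and $\Delta/\mu^2\to3I-2\ln^22=-0.240\ldots$. The sign already follows from $\tanh x\le x$, which gives $3I<0.73<2\ln^22$.

Thus $\Delta$ is analytic on $(0,1)$, negative near $0$ and positive near $1$. Its zeros form a finite non-empty set, and Theorem 2 is proved.

## 5. Extension to the random force field

Let $H_n$ be the hitting time of $n$. Put $\Pi_k=\rho_1\cdots\rho_k$ and $R_k=1+\rho_{k+1}+\rho_{k+1}\rho_{k+2}+\cdots$. Under (7) the walk is transient to $+\infty$. We use two published results.

**(K)** [15] There is $A'>0$ such that $\mathbb P(R_k>u)\sim A'u^{-\mu}$. In particular $\mathbb P(R_k>u)\le Cu^{-\mu}$ for all $u>0$.

**(PS)** [9, Theorem 1.6(1) of the arXiv version] There is $a>0$ such that the thermal law of $H_n/n^{1/\mu}$, viewed as a random probability measure, converges in distribution to the thermal law of $S_a$.

The second result is stated in [9] for discrete time. It carries over by the law of large numbers, since our holding times are unit exponentials independent of the path. With $\xi_t=t^\mu/a$ and $n=\lfloor x\xi_t\rfloor$, the thermal law of $H_n/t$ thus converges in distribution to that of $S_x$.

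Let $r_n(s)$ be the probability that a particle started at $n$ is at $n$ at time $s$, and let $G_n=\int_0^\infty r_n(s)\,ds$. By reversibility and the spectral theorem, $r_n$ is non-increasing. The strong Markov property gives
$$P_n(t)=\big\langle r_n(t-H_n)\,\mathbf 1_{H_n\le t}\big\rangle .$$
We first show that a site with large $G_n$ behaves like a single trap.

**Lemma.** *$\mathbb P(G_0>u)\sim A'\,\overline{\omega^{-\mu}}\,u^{-\mu}$. Conditionally on $G_0>\delta t$, as $t\to\infty$,*
$$\big(G_0/t,\ \omega,\ s\mapsto r_0(ts)\big)\ \longrightarrow\ \big(g,\ \omega,\ s\mapsto Z^{-1}e^{-s/(gZ)}\big)$$
*in law. On the right, $\omega$ has law $Q$, and $g$ is independent of it with $\mathbb P(g>u)=(\delta/u)^\mu$ for $u\ge\delta$. Environments carry the product topology, and functions converge locally uniformly on $(0,\infty)$.*

*Proof.* The gambler's ruin formula gives $G_0=R_0/\omega_0$. Also $R_0=\sum_{0\le j<k}\Pi_j+\Pi_kR_k$. By (K),
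$$u^\mu\,\mathbb P(G_0>u\mid\omega_j,\ j\le k)\to A'(\Pi_k/\omega_0)^\mu .$$
For $k=0$ the left side is at most $C\omega_0^{-\mu}$, and dominated convergence gives the tail of $G_0$. For any $k$ the means of the two sides then agree in the limit, so the convergence holds in $L^1$ by Scheffé's lemma. This proves the statement for $(G_0/t,\omega)$.

Let $h_k(\lambda)=\langle e^{-\lambda H_0}\mathbf 1_{H_0<\infty}\rangle$ for a particle started at $k$, and write $h_k=h_k(0)$. The resolvent identity and reversibility give $G_0-\hat r_0(\lambda)=\lambda\,\hat r_0(\lambda)\,G_0\,Z_\lambda$, that is,
$$\frac1{\hat r_0(\lambda)}=\frac1{G_0}+\lambda Z_\lambda,\qquad Z_\lambda=\sum_k\pi_k\,h_k\,h_k(\lambda).\tag{15}$$
We claim that, for each $z>0$, $Z_{z/t}$ converges to $Z$ jointly with $(G_0/t,\omega)$.

For fixed $k$ and $m$,
$$1\ge h_k\ge h_k(z/t)\ge e^{-zm/t}\Pr(H_0\le m\mid\text{start at }k).$$
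The last probability is continuous in $\omega$. It tends to $1$ as $m\to\infty$ for $Q$-almost every $\omega$, because $Z<\infty$ makes the walk recurrent. So each term of $Z_{z/t}$ converges to $\pi_k$. It remains to control the two tails of the sum.

The terms $k<-K$ sum to at most $2\sum_{j\ge K}\rho_{-1}\cdots\rho_{-j}$. This bound is unaffected by the conditioning and tends to $0$ as $K\to\infty$.

For $k>0$ we have $\pi_k=\omega_0(\Pi_k^{-1}+\Pi_{k-1}^{-1})$, and $h_k$ decreases with $k$. The terms $k>K$ therefore sum to at most $2\sum_{k\ge K}h_k^2/\Pi_k$. On the event $G_0>\delta t$,
$$h_k=\frac{\Pi_kR_k}{R_0}\le\min\Big(1,\frac{\Pi_kR_k}{\omega_0\,\delta t}\Big).$$
Put $\beta=3\mu/4$. As $2\beta>\mu$, (K) gives $\overline{\min(1,uR_k)^{2\beta}}\le Cu^\mu$ for all $u>0$. Since $R_k$ is independent of $(\omega_0,\Pi_k)$,
$$\overline{(h_k^2/\Pi_k)^\beta\,\mathbf 1_{G_0>\delta t}}\le C(\delta t)^{-\mu}\big(\overline{\rho^{\mu/4}}\big)^k .$$
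By Jensen's inequality, $\overline{\rho^{\mu/4}}<1$. Since $x\mapsto x^\beta$ is subadditive, the conditional moment of order $\beta$ of the right tail is exponentially small in $K$, uniformly for large $t$. The claim follows.

By (15), $t^{-1}\hat r_0(z/t)\to(1/g+zZ)^{-1}$, jointly for all rational $z>0$. The limit is the Laplace transform of $Z^{-1}e^{-s/(gZ)}$. Realise this convergence almost surely. The continuity theorem for Laplace transforms and the monotonicity of $r_0$ then give locally uniform convergence. ∎

### Summing over sites

Write $\omega^{(n)}$ for the environment seen from $n=\lfloor x\xi_t\rfloor$. Conditionally on $G_n>\delta t$, the limits given by (PS) and by the lemma at site $n$ are independent. Indeed, for fixed $K$ the thermal law of $H_{n-K}$ is independent of $(\omega_k)_{k\ge n-K}$. The averaged law of $H_n-H_{n-K}$ depends neither on $n$ nor on the conditioning, so this difference is negligible on the scale $t$. This gives independence from $g$ and from any finite set of coordinates of $\omega$, and the limit of $r_n$ is a function of $(g,\omega)$.

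Define $\alpha>0$ by $\xi_t\,\mathbb P(G_0>ut)\to\alpha\,\nu(u,\infty)$. Call $n$ *deep* if $0\le n<L\xi_t$ and $G_n>\delta t$. Let $\Psi$ be a bounded functional of the thermal law of $H_n/t$, of $\omega^{(n)}$ and of $r_n(t\,\cdot)$, almost surely continuous under the limit laws. Dominated convergence in $x$ gives
$$\overline{\sum_{n\ \rm deep}\Psi}\ \to\ \alpha\int_0^L\!dx\int_\delta^\infty\!\nu(dg)\;E_Q\,\overline{\Psi\big(\text{law of }S_x,\ \omega,\ Z^{-1}e^{-\,\cdot\,/(gZ)}\big)} .\tag{16}$$

Conservation of probability fixes $\alpha$. The numbers $t^{-1}\hat P_n(1/t)$ sum to one, and for $n\ge0$ they equal $\langle e^{-H_n/t}\rangle\,t^{-1}\hat r_n(1/t)$. On average, as $t\to\infty$:

- the sites $n<0$ contribute $o(1)$, by transience;
- the sites $n\ge L\xi_t$ contribute at most $\overline{\langle e^{-H_{\lfloor L\xi_t\rfloor}/t}\rangle}\to e^{-L}$;
- the other sites that are not deep contribute at most $(L\xi_t+1)\,t^{-1}\,\overline{G_0\mathbf 1_{G_0\le\delta t}}\le CL\delta^{1-\mu}$;
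- by (16), the contribution of the deep sites tends to $\alpha(1-e^{-L})\int_\delta^\infty\nu(dg)\,E_Q[g/(1+gZ)]$.

Letting $\delta\to0$ and then $L\to\infty$, and using (1), we obtain
$$\alpha\,E_Q[Z^{\mu-1}]=1.\tag{17}$$

### Fixed time

Take now $L=1/\delta$. Set $\tilde P_n=\langle r_n(t-H_n)\mathbf 1_{H_n\le(1-\delta)t}\rangle$ for deep $n$, and $\tilde P_n=0$ otherwise. Then $0\le\tilde P_n\le P_n(t)$.

Let $F(p,\omega)$ be continuous, uniformly Lipschitz in $p\in[0,1]$, and zero at $p=0$. As $S_x$ has no atoms, (16) applies to $F(\tilde P_n,\omega^{(n)})$. Substituting $\tau=gZ$ turns $\nu(dg)$ into $Z^\mu\nu(d\tau)$, and dominated convergence gives
$$\lim_{\delta\to0}\lim_{t\to\infty}\overline{\sum_nF(\tilde P_n,\omega^{(n)})}=\alpha\,E_Q\Big[Z^\mu\!\int\! dx\!\int\!\nu(d\tau)\,\overline{F\big(w(x,\tau,1)/Z,\ \omega\big)}\Big].\tag{18}$$

For $F=p$ the right side equals $1$, by (11) and (17). Thus $\overline{\sum_n|P_n-\tilde P_n|}$ vanishes in the double limit. By the Lipschitz property, $\overline{\sum_nF(P_n(t),\omega^{(n)})}$ converges to the right side of (18). The choice $F=p^q$ proves (8).

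Let $X_t$ be the position of the particle. Taking $F=p\,\psi(p,\omega)$ with $\psi$ bounded and Lipschitz shows that $(P_{X_t}(t),\omega^{(X_t)})$ converges in law under the averaged measure. To reach the neighbouring sites, consider the current
$$\omega_nP_n-(1-\omega_{n+1})P_{n+1}=\frac d{dt}\Pr(X_t>n).$$
The number $\mathcal N$ of jumps up to time $t$ is Poisson with mean $t$ and independent of the embedded path. The derivative is therefore bounded in modulus by $\langle|\mathcal N/t-1|\rangle\le t^{-1/2}$. Iterating this relation gives
$$|P_{n+k}-\pi_k(\omega^{(n)})P_n|\le t^{-1/2}\,C_k(\omega^{(n)}),$$
with $C_k$ a continuous function of finitely many rates.

Consequently the variables $P_{X_t+k}$ have the same joint limit law as $\pi_k(\omega^{(X_t)})P_{X_t}$. They are bounded by one, so the mean of $P_{X_t+k_2}\cdots P_{X_t+k_q}$ converges. Reading its limit from (18) gives (9), and Theorem 3 is proved.

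## 6. Discussion

Compte and Bouchaud suspected a close relation between this dynamical problem and the REM. Equation (2) is such a relation: $y_q$ is the REM participation ratio averaged with the extra factor $\mu\int f_V^q\,ds/s$. This factor cannot be absorbed into an effective temperature. For one trap to hold a weight $1-\delta$, it must be deep, and the earlier traps must also have been emptied to accuracy $\delta$. The second requirement is purely dynamical, and it produces the logarithm in (5).

Theorem 2 also suggests why the simulations of [5] favoured the replica relation. The defect $\Delta$ vanishes at both ends of the phase, has no term of order $\mu$, and crosses zero in between. Near $\mu=1$, however, $y_3/y_2$ tends to $2/3$ rather than $1/2$, and $y_2$ exceeds the equilibrium value $1-\mu$ by a diverging factor.

Equation (8) has the product form proposed in [7]. The tilt by $\rho^\mu$ is the familiar law of a high barrier (see for instance [8]). The factor $Z^\mu$ in (18) arises because the lifetime of a valley is proportional to its partition function. For $\mu=0$ the analogous object is Golosov's infinite valley [2, 16].

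The valley factor is simple when $\omega$ has the beta distribution with parameters $(b+\mu,b)$. In that case $1/R_0$ is a beta variable with parameters $(\mu,b)$ [17]. Under $Q$ one then has
$$Z=\frac{2\omega_0}{B_+}+\frac{2(1-\omega_0)}{B_-},$$
where $B_\pm$ have parameters $(\mu,b)$, $\omega_0$ has parameters $(b,b)$, and the three are independent. For weak disorder, $b\to\infty$, the ratio $Z/b$ converges in law to $1/\gamma+1/\gamma'$, with $\gamma,\gamma'$ independent gamma variables of index $\mu$. The moments of $b/Z\le b\max B_\pm$ stay bounded. A beta integral then gives
$$z_q\sim b^{1-q}\,\frac{\Gamma(q+\mu)\,\Gamma(q)^2}{\Gamma(1+\mu)\,\Gamma(2q)},\qquad\text{in particular}\quad z_2\sim\frac{1+\mu}{6b}.$$

Two questions remain. We have not shown that $\Delta$ has exactly one zero. Also, the joint moments (4) with $k\ge2$ are proved here only for the directed model, although we expect them to describe the valley weights of the random force field as well.
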